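\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Ha}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{{\rm G}}
\newcommand{\B}{{\rm B}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Residues of Higgs fields and the $P=W$ theorem:\\ the case $A_1$}
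\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Cataldo, Hausel and Migliorini that,
for $\G=\GL_2,\PGL_2,\SL_2$, non-Abelian Hodge theory carries the weight
filtration of the twisted character variety to the perverse filtration of the
Hitchin map. The main step lets the Higgs field acquire one simple pole, and
then uses the residue theorem, Artin vanishing and the inverse function theorem.
It needs no support theorem and no description of the singular Hitchin fibres.
\end{abstract}

\tableofcontents

\section{Introduction}
\stepcounter{subsection}

Hitchin's study of the self-duality equations \cite{hit} produced manifolds with
two very different algebraic structures. Let $C$ be a compact Riemann surface of
genus $g\geq2$, with canonical bundle $K$. For the group $\GL_2$, the first
structure is that of the affine \emph{twisted character variety}
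\[
\M_\B=\Big\{(A_i,B_i)\in\GL_2(\C)^{2g}\ \Big|\
\prod_{i=1}^g[A_i,B_i]=-{\rm I}\Big\}/\!/\GL_2(\C).
\]
The second is that of the moduli space $\M$ of stable \emph{Higgs bundles}
$(E,\phi:E\to E\otimes K)$ of rank two and degree one. Taking the characteristic
polynomial of $\phi$ gives a proper map $\chi:\M\to\A$ to a vector space, the
\emph{Hitchin map}.

The two varieties are diffeomorphic, so their common cohomology has two
filtrations: the weight filtration $W$ of $\M_\B$ and the perverse filtration
$P$ of $\chi$. Hausel and Rodriguez-Villegas \cite{hrv} found that $W$ has an
unexpected symmetry. De Cataldo, Hausel and Migliorini \cite{dchm} explained it
by the following theorem, of which we give a new proof.

\begin{theorem}[``$P=W$'']\label{main}
Let $g\geq 2$ and let $\G$ be $\GL_2$, $\PGL_2$ or $\SL_2$. Identify the rational
cohomology of the twisted $\G$-character variety with that of the moduli space
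of $\G$-Higgs bundles by non-Abelian Hodge theory. Then
\[
W_{2k}=W_{2k+1}=P_k\qquad\text{for all }k.
\]
Moreover, Deligne's splitting of $P$ with respect to any relatively ample class
is the splitting of $W$ by Hodge type.
\end{theorem}

Here is an outline. The cohomology for $\GL_2$ has generators
$\epsilon_i,\alpha,\psi_i,\beta$ of known weights. Both filtrations are
symmetric about the same centre, so one inclusion is enough. That inclusion says
that a monomial with $m$ factors $\psi_i$ and $s$ factors $\beta$ vanishes over
a general affine subspace $\Lambda\subseteq\A$ of dimension less than $m+2s$.

To prove this, allow $\phi$ a simple pole at a point $p$, with residue of
eigenvalues $\pm t\neq0$. The eigenlines of the residue give a class $y$ with
$y^2=-\beta$. By the residue theorem every spectral curve is now irreducible,
and it follows that $y$ and the $\psi_i$ vanish on \emph{every} Hitchin fibre. A
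product of $n+1$ such classes vanishes over any affine variety of dimension $n$.
Finally, for small $t$ the Higgs fields with a pole contain a bundle of
two-spheres over any given compact part of $\chi^{-1}(\Lambda)$. Integration
along these spheres removes one factor $y$ and gives the required vanishing.

\medskip
Several proofs of the theorem are known. The original one \cite{dchm} determines
$R\chi_*\Q$ over the locus of integral spectral curves, by matching Betti
numbers of compactified Jacobians with a braid monodromy computation. It then
needs a separate argument for the class $\beta^{g-1}$. For $\GL_n$, Maulik and
Shen \cite{ms2} use global Springer theory, vanishing cycles and a parabolic
support theorem; Hausel, Mellit, Minets and Schiffmann \cite{hmms} use an
algebra of Hecke operators; and Maulik, Shen and Yin \cite{msy} use
Fourier--Mukai transforms on compactified Jacobians. A recent preprint of Su
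\cite{su} treats generic character varieties of all reductive groups by
constructing an $\mathfrak{sl}_2$-triple. These four papers prove much more than
Theorem~\ref{main}, whereas we treat rank two only. Chiarello, Hausel and Szenes
\cite{chs} recover part of the rank two statement from intersection numbers.

None of that machinery is used here, and no result proved in \cite{dchm} is
used. We rely on Facts \ref{moduli}, \ref{ring}, \ref{flag}, \ref{rhl} and, for
$\SL_2$, Fact \ref{counts}. All five are also inputs to \cite{dchm}, and none of
them relates the weight filtration to the Hitchin map. Like \cite{dchm,ms2}, and
unlike \cite{hmms,su}, we take the symmetry of $W$ as known. We do not discuss
the companion result of \cite{dchm} for twists of degree greater than $2g-2$,
where there is no character variety.

Several of our ideas come from earlier work. The use of linear sections together
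with the multiplicativity of the ordinary Leray filtration is from \cite{dchm},
whose appendix also contains Thaddeus' proof that $\psi_i$ and $\beta$ vanish on
a smooth fibre. Maulik and Shen \cite{ms1,ms2} pass from Higgs fields with a
pole to holomorphic ones by vanishing cycles; our spheres are those vanishing
cycles, made explicit. Generic residues are used to force irreducibility in
\cite[\S8]{hmms}. Perversity bounds for the Chern classes of flag line bundles,
such as $y$, occur in \cite{oy,ms2,su}. That one inclusion suffices was observed
by Mellit \cite{mellit}; see also \cite[\S2.1]{ms2}. What appears to be new is
the use of the vanishing on all fibres (Lemma~\ref{fibre}), which makes it
unnecessary to know anything about the perverse sheaves occurring in
$R\chi_*\Q$.

\subsection{Cohomology of moduli spaces}

Cohomology has rational coefficients. Fix a point $p\in C$ and a line bundle
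$\xi$ of degree one. Let $\M'$ be the moduli space of stable pairs
$(E,\phi:E\to E\otimes K(p))$ of rank two and degree one. Stability means that
every $\phi$-invariant line subbundle has degree $\leq0$. The Hitchin map
$(E,\phi)\mapsto(\tr\phi,\det\phi)$ of $\M'$ is denoted by
\[
\chi':\M'\longrightarrow\A'=H^0(K(p))\oplus H^0(K^2(2p)).
\]
On $\M\subseteq\M'$ it restricts to $\chi:\M\to\A=H^0(K)\oplus H^0(K^2)$.

\begin{fact}[{\cite[Theorem 6.1 and \S7]{nit}, \cite[(4.4)]{ht1}}]\label{moduli}
The moduli schemes $\M$ and $\M'$ are nonsingular and quasi-projective, of
dimensions $8g-6$ and $8g-3$. The maps $\chi$ and $\chi'$ are proper. There is a
universal pair $(\E,\Phi)$ on $\M'\times C$.
\end{fact}

The conditions $\det E\simeq\xi$ and $\tr\phi=0$ define the $\SL_2$-spaces
$\check\M\subseteq\check\M'$, with Hitchin bases $H^0(K^2)$ and $H^0(K^2(2p))$.
Their products with $\Pic^0(C)\times H^0(K)$ are finite \'etale covers of $\M$
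and $\M'$, so they are nonsingular of dimensions $6g-6$ and $6g-3$. The variety
$\check\M_\B$ is defined as $\M_\B$ is, with matrices in $\SL_2(\C)$. The group
$\Gamma=\Pic^0(C)[2]=H^1(C,\{\pm1\})$ acts on $\check\M$ and $\check\M_\B$ by
tensor product, and the quotients $\hat\M$ and $\hat\M_\B$ are the
$\PGL_2$-spaces. Non-Abelian Hodge theory \cite{hit,sim} gives diffeomorphisms
$\M\cong\M_\B$, $\check\M\cong\check\M_\B$ and $\hat\M\cong\hat\M_\B$, the second
of which is $\Gamma$-equivariant. We write $f$ for the dimension of the Hitchin
base, which is half that of the moduli space. Thus $f=4g-3$ for $\GL_2$, and
$f=3g-3$ for the other two groups.

Let $e_1,\dots,e_{2g}$ be a basis of $H^1(C)$ and let $\omega\in H^2(C)$ be the
class of a point. Define classes on $\M'$, and by restriction on its
subvarieties, by
\begin{equation}\label{c2}
c_2(\End\E)=\alpha\otimes\omega+\sum_{i=1}^{2g}\psi_i\otimes e_i+\beta\otimes1.
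\end{equation}
Let $\epsilon_1,\dots,\epsilon_{2g}$ be the pull-back of a basis of
$H^1(\Pic^1(C))$ under $(E,\phi)\mapsto\det E$. In the cohomology of any of the
three character varieties, let $\Ha_w$ be the space of rational classes lying in
$W_{2w}\cap F^w$, where $F^\bullet$ is the Hodge filtration. Then
$\Ha_w\cdot\Ha_{w'}\subseteq\Ha_{w+w'}$.

\begin{fact}\label{ring}
Let $H$ be $H^*(\M)$ or $H^*(\hat\M)=H^*(\check\M)^\Gamma$.
\begin{enumerate}
\item The ring $H$ is generated by $\alpha,\psi_i,\beta$ and, for $\GL_2$, the
$\epsilon_i$ \cite{ht1}.
\item We have $\epsilon_i\in\Ha_1$, $\ \alpha,\psi_i,\beta\in\Ha_2$, and
$W_{2k}H=W_{2k+1}H=\bigoplus_{w\leq k}\Ha_w$ \cite[\S4.1]{hrv}.
\item We have $\dim\Ha_{f-i}=\dim\Ha_{f+i}$ for all $i$
\cite[Theorem 1.1.3, Corollary 1.1.4]{hrv}. (This is derived there from the
relations found in \cite{ht2}.)
\end{enumerate}
\end{fact}

A \emph{monomial} is a product $u=\epsilon_I\,\alpha^r\psi_J\,\beta^s$, where
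$\epsilon_I=\prod_{i\in I}\epsilon_i$ and $\psi_J=\prod_{j\in J}\psi_j$, and where
$I=\emptyset$ unless $\G=\GL_2$. Set
\begin{equation}\label{defect}
w(u)=|I|+2r+2|J|+2s,\qquad \Delta(u)=\deg u-w(u)=|J|+2s.
\end{equation}
By Fact \ref{ring}, for $\GL_2$ and $\PGL_2$ the monomials with $w(u)=w$ span
$\Ha_w$.

\subsection{Perverse filtration}

For each of the three groups, $P_kH^d$ is the image of
$H^{d-f}\big(\A,{}^{\mathfrak p}\tau_{\leq k}(R\chi_*\Q[f])\big)$ in the $d$-th
cohomology group of the moduli space, where $\chi$ and $\A$ denote the relevant
Hitchin map and base. We need two properties of $P$. Both are instances of
general theorems on projective maps from a nonsingular variety to an affine
space.

\begin{fact}[{\cite[Theorem 4.1.1]{dcm}}]\label{flag}
A class of degree $d$ lies in $P_k$ if and only if it vanishes on
$\chi^{-1}(\Lambda)$, for $\Lambda\subseteq\A$ a general affine subspace of
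dimension $d-k-1$. Here $\Lambda=\emptyset$ if $d-k-1<0$, and $\Lambda=\A$ if
$d-k-1\geq f$.
\end{fact}

\begin{fact}[Relative hard Lefschetz, {\cite[6.2.10]{bbd}}]\label{rhl}
A relatively ample class $\eta$ maps $P_k$ to $P_{k+2}$ and induces isomorphisms
$\eta^i:\Gr^P_{f-i}\to\Gr^P_{f+i}$ for all $i\geq0$.
\end{fact}

The action of $\Gamma$ is algebraic on both sides and preserves the Hitchin
fibres. So both $P$ and the mixed Hodge structure respect the decomposition
\begin{equation}\label{var}
H^*(\check\M)=H^*(\hat\M)\oplus V,
\end{equation}
where the \emph{variant part} $V$ is the sum of the nontrivial isotypical
components. On the first summand they induce the corresponding structures for
$\PGL_2$. Taking $\eta$ to be $\Gamma$-invariant, we see that Fact~\ref{rhl}
holds on each summand.

\section{Cohomology over a linear section}

\subsection{Statement of Theorem \ref{vanish}}

In this section $\G$ is $\GL_2$ or $\SL_2$. The arguments are identical, and we
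write $\M,\M',\A,\A'$ in both cases.

\begin{theorem}\label{vanish}
Let $\Lambda\subseteq\A$ be an affine subspace transverse to $\chi$. Every
monomial $u$ with $\Delta(u)>\dim\Lambda$ vanishes on $\chi^{-1}(\Lambda)$.
\end{theorem}

\begin{corollary}\label{incl}
Every monomial $u$ lies in $P_{w(u)}$.
\end{corollary}

\begin{proof}[Proof that Theorem \ref{vanish} implies Corollary \ref{incl}]
By generic smoothness, a general affine subspace is transverse to $\chi$. Apply
Fact~\ref{flag} with $d=\deg u$ and $k=w(u)$, so that $d-k-1=\Delta(u)-1$.
\end{proof}

\subsection{Step 1: the fibres with nonzero residue}

Let $\E_p$ be the restriction of $\E$ to $\M'\times\{p\}$, and let $\rho$ be the
residue of $\Phi$ at $p$. The residue theorem gives $H^0(K(p))=H^0(K)$. Hence
$\rho$ is a section of the rank three bundle $\End_0\E_p$ of traceless
endomorphisms.

Write points of $\A'$ as $a=(a_1,a_2)$, with $a_1=0$ for $\SL_2$. Let $\delta(a)$
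be the coefficient of $(dz/z)^2$ in $a_2$, where $z$ is a coordinate centred at
$p$. Then $\det\rho=\delta\circ\chi'$. The linear form $\delta$ vanishes on $\A$,
and by Riemann--Roch
\begin{equation}\label{codim}
\delta\neq0,\qquad \dim\A'=\dim\A+2.
\end{equation}
For $t\neq0$ set
\[
\A_t=\{a\in\A'\mid\delta(a)=-t^2\},\qquad \M_t=\chi'^{-1}(\A_t).
\]
On $\M_t$ the residue has eigenvalues $\pm t$. Let $\E_p=L_+\oplus L_-$ be the
decomposition into eigenlines, and put $y=c_1(L_+)-c_1(L_-)\in H^2(\M_t)$. The
Chern roots of $\End\E_p$ are $0,0,y,-y$, so
\begin{equation}\label{square}
\beta=c_2(\End\E_p)=-y^2\quad\text{on }\M_t.
\end{equation}

\begin{lemma}\label{fibre}
For every $a\in\A_t$, the classes $y$ and $\psi_i$ vanish on the fibre
$F=\chi'^{-1}(a)$.
\end{lemma}

\begin{proof}
The discriminant $a_1^2-4a_2$, as a section of $K^2(2p)$, is nonzero at $p$. Its
zeros form a finite set, which is nonempty since the degree is positive. Let
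$C^\circ$ be their complement. Over $C^\circ$, the solutions $\lambda\in K(p)$ of
\[
\lambda^2-a_1\lambda+a_2=0
\]
form an unramified double cover $\nu:S\to C^\circ$. Let $\iota$ be its
involution.

The surface $S$ is connected. Otherwise there would be a holomorphic solution
$\lambda$ on all of $C^\circ$. As a root of a monic equation it would be bounded
near the missing points, so it would extend to a section of $K(p)$ on $C$. This
would be a meromorphic one-form whose only pole has residue $\pm t\neq0$,
contradicting the residue theorem.

The pull-back of $\E$ to $F\times S$ is $L\oplus\iota^*L$, where the fibre of $L$
at $((E,\phi),\lambda)$ is the $\lambda$-eigenline of $\phi$. Put
$\zeta=c_1(L)-\iota^*c_1(L)$. The restriction of $\zeta$ to $F\times\{\lambda\}$
does not depend on $\lambda$, because $S$ is connected. It also changes sign
when $\lambda$ is replaced by $\iota\lambda$. Therefore it is zero. Taking
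$\lambda$ over $p$ gives $y|_F=0$.

As $S$ is not compact, $H^2(S)=0$. The K\"unneth formula now gives
$\zeta\in H^1(F)\otimes H^1(S)$, and so $\zeta^2\in H^2(F)\otimes H^2(S)=0$.
Pulling \eqref{c2} back to $F\times S$, we get
\[
\sum_i\psi_i|_F\otimes\nu^*e_i+\beta|_F\otimes1=-\zeta^2=0.
\]
Both maps $H^1(C)\to H^1(C^\circ)\to H^1(S)$ are injective, so the $\nu^*e_i$ are
linearly independent. Hence $\psi_i|_F=0$.
\end{proof}

\subsection{Step 2: products of classes that vanish on the fibres}

The next lemma is standard. We include its proof for completeness.

\begin{lemma}\label{leray}
Let $h:Y\to T$ be a proper morphism to an affine variety of dimension $n$. A
product of $n+1$ homogeneous classes on $Y$, each vanishing on every fibre of
$h$, is zero.
\end{lemma}

\begin{proof}
Put $R=Rh_*\Q$. Let $\mathsf L^iH^d(Y)$ be the image of $H^d(T,\tau_{\leq d-i}R)$,
where $\tau$ is the ordinary truncation. This is the Leray filtration, and
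$\mathsf L^0=H^*(Y)$. By Artin's theorem \cite[Theorem 3.1.13]{laz}, a
constructible sheaf on $T$ has no cohomology above degree $n$. Hence
$\mathsf L^{n+1}=0$.

Let $v\in H^e(Y)$ vanish on every fibre. By proper base change, the cup product
map $v:R\to R[e]$ is zero on cohomology sheaves. Thus the composite
$\tau_{\leq j}R\to\tau_{\leq j}(R[e])\to\mathcal H^j(R[e])[-j]$ is zero, and the
first arrow factors through $\tau_{\leq j-1}(R[e])$. This gives
$v\cdot\mathsf L^i\subseteq\mathsf L^{i+1}$, and the lemma follows.
\end{proof}

\subsection{Step 3: back to holomorphic Higgs fields}

\begin{proof}[Proof of Theorem \ref{vanish}]
Let $n=\dim\Lambda$. Choose a linear complement $\Pi$ of $\A$ in $\A'$, and set
\[
\Lambda'=\Lambda+\Pi,\qquad X=\chi'^{-1}(\Lambda'),\qquad
Z=X\cap\M=\chi^{-1}(\Lambda).
\]
By \eqref{codim}, $\Lambda'\cap\A_t$ is an affine space of dimension $n+1$, and
$X\cap\M_t$ is proper over it. Write $u=\epsilon_I\alpha^r\psi_J\beta^s$. By
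\eqref{square}, the class $yu$ on $\M_t$ is a multiple of $\psi_J\,y^{2s+1}$.
This product has $\Delta(u)+1\geq n+2$ factors, so Lemmas \ref{fibre} and
\ref{leray} give
\begin{equation}\label{yu}
yu=0\quad\text{on }X\cap\M_t,\qquad\text{for every }t\neq0.
\end{equation}

Next we show that $\rho$ serves as a normal coordinate to $Z$ in $X$. Let
$x\in Z$. The kernel of $d\rho$ on $T_x\M'$ consists of the first order
deformations with zero residue, so it is $T_x\M$. This has codimension three by
Fact~\ref{moduli}, so $d\rho$ is onto. By transversality, $d\chi'$ maps this
kernel onto the normal space of $\Lambda$ in $\A$, which is also the normal
space of $\Lambda'$ in $\A'$. Therefore $X$ is a manifold near $Z$, and
$\rho|_X$ vanishes transversally, exactly along $Z$.

Choose a $C^\infty$ tubular neighbourhood $U$ of $Z$ in $X$, with projection
$\kappa:U\to Z$. Choose an isomorphism $\E_p|_U\cong\kappa^*(\E_p|_Z)$ of
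$C^\infty$ complex bundles which is the identity over $Z$. We obtain a map
\[
\theta:U\longrightarrow\End_0\E_p|_Z,\qquad x\longmapsto(\kappa(x),\rho(x)).
\]
It identifies $Z$ with the zero section, and its differential is invertible
along $Z$. By the inverse function theorem, after shrinking $U$ it is a
diffeomorphism onto a neighbourhood of the zero section.

Let $B\subseteq Z$ be a compact polyhedron, and let $\pi:\Sigma\to B$ be the
bundle of lines in $\E_p|_B$. Its fibres are two-spheres. Fix a Hermitian metric
on $\E_p|_B$. For $\ell\in\Sigma$, let $R_\ell$ be the traceless endomorphism
equal to $1$ on $\ell$ and to $-1$ on $\ell^\perp$. Since $\Sigma$ is compact,
for small $t>0$ the formula $\sigma(\ell)=\theta^{-1}(tR_\ell)$ is defined for
all $\ell$. The residue at $\sigma(\ell)$ has eigenvalues $\pm t$, so we get a
continuous map
\[
\sigma:\Sigma\longrightarrow X\cap\M_t.
\]
As a map to $X$, it is homotopic to $\kappa\sigma=\pi$. Hence
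$\sigma^*u=\pi^*(u|_B)$. The bundles $\sigma^*L_+$ and $\sigma^*L_-$ are the
tautological line bundle and its orthogonal complement, so $\sigma^*y$ has
degree $-2$ on the fibres of $\pi$. Pull \eqref{yu} back by $\sigma$ and
integrate along these fibres:
\[
0=\pi_*\big(\sigma^*y\cdot\pi^*(u|_B)\big)=-2\,u|_B.
\]
Every homology class of $Z$ is carried by some $B$, so $u|_Z=0$.
\end{proof}

\begin{remark}
The subspace $\Lambda$ is allowed to meet the locus of reducible spectral
curves. This is why the class $\beta^{g-1}$ and the genus $g=2$ need no special
treatment.
\end{remark}

\section{$W=P$}

\subsection{The cases $\G=\GL_2,\PGL_2$}

Call a finite increasing filtration of a finite-dimensional vector space
\emph{symmetric} if $\dim\Gr_{f-i}=\dim\Gr_{f+i}$ for all $i$.

\begin{lemma}\label{sym}
If $Q$ and $P$ are symmetric filtrations of $H$ and $Q_k\subseteq P_k$ for all
$k$, then $Q=P$.
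\end{lemma}

\begin{proof}
We have
$\dim Q_k=\dim H-\dim Q_{2f-k-1}\geq\dim H-\dim P_{2f-k-1}=\dim P_k$.
\end{proof}

\begin{theorem}\label{gl}
For $\GL_2$ and $\PGL_2$ we have $W_{2k}=W_{2k+1}=P_k=\bigoplus_{w\leq k}\Ha_w$.
\end{theorem}

\begin{proof}
By Fact \ref{ring}, the filtration $Q_k=W_{2k}=W_{2k+1}$ is symmetric, and $Q_k$
is spanned by the monomials with $w(u)\leq k$. Corollary~\ref{incl} gives
$Q_k\subseteq P_k$; for $\PGL_2$ we apply it to $\check\M$ and use \eqref{var}.
The filtration $P$ is symmetric by Fact~\ref{rhl}, so Lemma~\ref{sym} applies.
\end{proof}

\subsection{The case $\G=\SL_2$}

It remains to treat the summand $V$ in \eqref{var}. We follow the plan of
\cite[\S4.4]{dchm} and \cite{dcms}, with two shortcuts. A regluing construction
replaces the study of the components of Prym varieties \cite{hp}, and a sum of
squares replaces the induction on weights. Put $V^j=V\cap H^{5g-5+j}(\check\M)$
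and
\[
n_j=\begin{cases}
(2^{2g}-1)\binom{2g-2}{g-1+j}&\text{if }j\equiv g\pmod 2,\\
0&\text{otherwise.}
\end{cases}
\]
Note that $n_j=n_{-j}$. The $E$-polynomial of a variety is the alternating sum
of the Hodge polynomials, in variables $x_1,x_2$, of its compactly supported
cohomology groups.

\begin{fact}\label{counts}
We have $\dim V^j=n_j$ \cite[\S7]{hit}. In particular $V$ lies in odd degrees.
The point counts of \cite[(1.1.3)]{hrv} and \cite{mereb} give, with $q=x_1x_2$,
\[
E(\check\M_\B)-E(\hat\M_\B)
=\frac{2^{2g}-1}{2}\,q^{2g-2}\big((q-1)^{2g-2}-(q+1)^{2g-2}\big)
=-\sum_jn_j\,q^{f+j}.
\]
\end{fact}

Let $\mathcal D\subseteq H^0(K^2)$ be the set of squares of sections of the
bundles $K\otimes N$, for $N\in\Gamma$ nontrivial. It contains $0$, and it has
dimension $g-1$ by Riemann--Roch.

\begin{lemma}\label{reglue}
If $a\in H^0(K^2)\setminus\mathcal D$, then $\Gamma$ acts trivially on the
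cohomology of the fibre $F\subseteq\check\M$ over $a$.
\end{lemma}

\begin{proof}
For a simple closed curve $\gamma\subset C$, let $N_\gamma\in\Gamma$ be obtained
by cutting the trivial line bundle along $\gamma$ and regluing by $-1$. These
elements generate $\Gamma$, and $N_\gamma$ depends only on the isotopy class of
$\gamma$.

We may assume that $\gamma$ avoids the zeros of $a$ and that $-a$ has a square
root $\lambda$ on an annulus around $\gamma$. Indeed, if $a$ has a zero of odd
order, then pushing $\gamma$ across that zero changes the monodromy of
$\sqrt{-a}$. If all zeros have even order, then $-a$ is the square of a section
of some $K\otimes N$ with $N\in\Gamma$, and $N$ is trivial because
$a\notin\mathcal D$.

On the annulus, each $(E,\phi)\in F$ is the sum $E_+\oplus E_-$ of the eigenlines
for $\pm\lambda$. For $c\in\C^*$, cut $E$ along $\gamma$ and reglue by
${\rm diag}(c,c^{-1})$. This automorphism commutes with $\phi$ and has
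determinant one. So we get a Higgs bundle with determinant $\xi$ and the same
characteristic polynomial. An invariant line subbundle of it equals $E_+$ or
$E_-$ near $\gamma$. It therefore arises from an invariant subbundle of $E$ by
regluing with the constant $c^{\pm1}$, and has the same degree. Thus the new
Higgs bundle is stable.

Applied to the universal pair, the construction gives a holomorphic family, and
hence a continuous map $\C^*\times F\to F$. This map is the identity for $c=1$
and the action of $N_\gamma$ for $c=-1$, so these two maps are homotopic.
\end{proof}

\begin{theorem}\label{sl}
We have $P_kV=\bigoplus_{f+j\leq k}V^j$, and $V^j\subseteq H^*(\check\M_\B)$ is
pure of type $(f+j,f+j)$. Consequently Theorem \ref{gl} holds for $\SL_2$ as
well.
\end{theorem}

\begin{proof}
A general affine subspace $\Lambda$ of dimension $2g-3$ in $H^0(K^2)$ misses
$\mathcal D$. By Lemma~\ref{reglue} and proper base change, the variant part of
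each sheaf $R^i\chi_*\Q$ is zero on $\Lambda$. So $H^*(\chi^{-1}(\Lambda))$ has
no variant part, and Fact~\ref{flag} gives $V^j\subseteq P_{f+j}$. The filtration
$\bigoplus_{f+j\leq k}V^j$ is symmetric because $n_j=n_{-j}$. Lemma~\ref{sym}
proves the first assertion.

Since $V$ lies in odd degrees, $H^2(\check\M)$ is spanned by $\alpha$. Thus
Fact~\ref{rhl} says that $\alpha^j:V^{-j}\to V^j$ is bijective for $j\geq0$. As
$\alpha\in\Ha_2$, this is an isomorphism of mixed Hodge structures
$V^{-j}(-2j)\cong V^j$. The numbers
\[
m(j,e)=\dim\Gr^W_{2(f+j+e)}V^j
\]
therefore satisfy $m(j,e)=m(-j,e)$.

Again because $V$ lies in odd degrees, there is no cancellation in the
polynomial of Fact~\ref{counts}. By Poincar\'e duality and $n_j=n_{-j}$, the only
Hodge types in $V$ are the $(f+j,f+j)$, with multiplicities $n_j$. Hence
\[
\sum_{j,e}(j+e)^2\,m(j,e)=\sum_jj^2n_j=\sum_{j,e}j^2\,m(j,e),
\]
where the second equality uses $\dim V^j=n_j$. The cross term
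$\sum 2je\,m(j,e)$ vanishes by the symmetry in $j$. So $\sum e^2\,m(j,e)=0$,
which means that $m(j,e)=0$ for $e\neq0$.
\end{proof}

\subsection{The splittings}

For all three groups we now have $P_k=W_{2k}=W_{2k+1}=\bigoplus_{w\leq k}\Ha_w$.
Let $\eta$ be a relatively ample class. The space $H^2$ is spanned by $\alpha$
and, for $\GL_2$, the products $\epsilon_i\epsilon_j$. Hence $\eta\in\Ha_2$, and
the isomorphisms of Fact~\ref{rhl} become the curious hard Lefschetz
isomorphisms $\eta^i:\Gr^W_{2f-2i}\to\Gr^W_{2f+2i}$.

Deligne's first splitting \cite{del} has the following form in cohomology. Let
$i\leq f$, and let $\bar x\in\Gr^P_i$ be primitive, that is,
$\eta^{f-i+1}\bar x=0$. The splitting sends $\bar x$ to a lift $x\in P_i$ such
that
\begin{equation}\label{lift}
\eta^sx\in P_{f+s-1}\qquad\text{for all }s>f-i,
\end{equation}
and it sends $\eta^j\bar x$ to $\eta^jx$ for $0\leq j\leq f-i$. The classes
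$\eta^j\bar x$ span $\Gr^P$. The next statement completes the proof of
Theorem~\ref{main}.

\begin{proposition}
Deligne's splitting maps $\Gr^P_w$ onto $\Ha_w$ for every $w$.
\end{proposition}

\begin{proof}
Since $\eta\in\Ha_2$, it is enough to show that $x\in\Ha_i$. Let $x_0\in\Ha_i$ be
the lift of $\bar x$. The class $\eta^{f-i+1}x_0$ lies in $\Ha_{2f-i+2}$ and is
zero in $\Gr^P_{2f-i+2}$, so it is zero. Thus $x-x_0\in P_{i-1}$ satisfies
\eqref{lift}. If $x\neq x_0$, then $x-x_0$ has a nonzero class in $\Gr^P_k$ for
some $k<i$. By \eqref{lift} with $s=f-k$, this class is killed by
$\eta^{f-k}:\Gr^P_k\to\Gr^P_{2f-k}$, contradicting Fact~\ref{rhl}.
\end{proof}

\end{document}
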